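\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\nat{\mathbb N}
\newcommand\dc{\mathord{\downarrow}}
\newcommand\upc{\mathord{\uparrow}}
\newcommand\Sys{\mathfrak S}
\newcommand\Clover{\textbf{Clover}}
\newcommand\op[1]{\mathtt{#1}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Max{Max}
\DeclareMathOperator\Idl{Idl}
\DeclareMathOperator\lub{lub}
\newcommand\Acc{\mathit{Acc}}

\title{Forward Analysis for Arbitrary WSTS:\\ Flattability Is the Exact Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Finkel and Goubault-Larrecq proved that their \Clover{} procedure computes
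the cover of an $\omega^2$-WSTS exactly when the system is
cover-flattable. We strengthen this theorem in two ways. We remove the
$\omega^2$ hypothesis, by extending lub-acceleration to orbits that
contain no increasing chain; the result holds for all functional WSTS,
and on all sober Noetherian spaces. We also show that flattability
limits every generic algorithm, and not only \Clover. An algorithm that
is correct on finite systems can terminate only on flattable ones, even
if it also uses backward steps and Boolean operations on ideals. Both
results are sharp. Lub-accelerations do not suffice outside the
$\omega^2$ case, even for flat systems. If the state space is fixed to
be $\nat^8$, then \Clover{} can be beaten, and so can every other correct
procedure.
\end{abstract}

\section{Introduction}

\subsection*{Context}

The \emph{cover} of a state in a well-structured transition system (WSTS)
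\cite{ACJT00,FS01} is the downward closure of its reachability set. It is
a finite union of ideals, and the maximal ones form the \emph{clover}.
The clover is computable for Petri nets \cite{KM69}, but not for reset
nets or lossy channel systems \cite{DFS98,May03}. Forward procedures try
to reach it by accelerating loops, and cannot always succeed. One would
like to know where they succeed, and whether some other use of the same
operations would succeed more often.

\subsection*{State of the Art}

Building on the flat accelerations of Bardin \emph{et al.}\ \cite{BFLS05},
Finkel and Goubault-Larrecq answered the first question for one procedure,
\Clover. On an $\infty$-effective complete WSTS, it terminates iff the
system is clover-flattable \cite[Theorem~5.21]{FG12}. Consequently, on the
$\infty$-effective completion of an $\omega^2$-WSTS, it terminates iff the
WSTS is cover-flattable \cite[Theorem~5.26]{FG12}. The $\omega^2$
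hypothesis says that the ideals are again well-quasi-ordered. It
guarantees that every infinite orbit contains an increasing chain.

Later work found sufficient conditions for termination: trace boundedness,
which is decidable \cite{CFS16}, and being a very-WSTS \cite{BFG20}. Both
again require a well-quasi-ordered completion. Coverability can be decided
by forward methods without this requirement \cite{BFM17}, as it can by
backward methods on Noetherian spaces \cite{Gou07}, but these methods do
not compute the cover. The undecidability results above show that every
procedure must fail somewhere. They do not say where, and we know of no
earlier answer to the second question.

\subsection*{Our Contribution}

First, we define a \emph{limit acceleration} that needs no chain
(Section~\ref{sec:accel}). On complete WSTS it is computationally
equivalent to lub-acceleration. The resulting procedure terminates exactly
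on the flattable systems, over any sober Noetherian space, and hence for
every functional WSTS. This step is short, thanks to a description of
orbits that is known in algebraic dynamics \cite{Gig14}.

Second, we prove that this procedure is optimal (Section~\ref{sec:opt}).
Consider any algorithm that accesses a system through its ordering,
transitions and accelerations, and possibly through predecessor
computations and the Boolean operations of \cite{GHKNS20}. Assume only
that it gives no wrong answer on \emph{finite} systems. Then it terminates
only on flattable systems. A form of this remains true when the algorithm
can read the programs that implement these operations. Our main theorem,
Theorem~\ref{thm:main}, collects these equivalences. The optimality part
is new already for complete WSTS, where it applies to the original
\Clover{} procedure.

Third, we show that the new acceleration cannot be avoided
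(Section~\ref{sec:rado}). Without the $\omega^2$ hypothesis, no algorithm
computes the cover of flat WSTS from lub-accelerations.

Finally, we ask whether optimality survives when the algorithm knows the
state space (Section~\ref{sec:counter}). It does not. On $\nat^8$, finitely
many lub-accelerations can certify the clover of a non-flattable system,
and no correct procedure terminates on all the systems that have such a
certificate.

\section{Preliminaries}

\subsection{Noetherian Systems}

We write $\dc E$, $\upc E$ and $\Max E$ for the downward closure, the
upward closure and the set of maximal elements of a subset $E$ of a poset.
All state spaces are countable.

A topological space is \emph{Noetherian} if it has no infinite strictly
decreasing sequence of closed sets. It is \emph{sober} if every
irreducible closed set is the closure of a unique point. We order a sober
Noetherian space by $a\le b$ iff $a\in\cl\{b\}$. Its closed sets are then
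exactly the sets $\dc E$ with $E$ finite \cite{Gou07}. A point $x$ is
\emph{compact} if $\upc x$ is open.

\begin{defi}[Noetherian System]
A \emph{Noetherian system} $\Sys=(S,F)$ consists of a sober Noetherian
space $S$ and a finite alphabet $F$ of partial continuous maps from $S$ to
$S$, with open domains.
\end{defi}

These maps are monotonic, with upward-closed domains. Words act from left
to right, so $uv$ denotes $v\circ u$. For $L\subseteq F^*$ and
$A\subseteq S$, let $L(A)=\{w(a)\mid w\in L,\ a\in A\cap\dom w\}$. By
continuity,
\begin{equation}\label{eq:cont}
L(\cl A)\subseteq\cl L(A).
\end{equation}
Given an initial state $s_0$, we write $C=\cl F^*(s_0)$. This is the least
closed set that contains $s_0$ and is stable under $F$. The \emph{clover}
is the finite set $\Max C$.

\subsection{Well-Structured Transition Systems}

A \emph{functional WSTS} $\mathfrak X$ is a well partial order $X$ with
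finitely many partial monotonic maps whose domains are upward-closed. Its
\emph{completion} $\widehat{\mathfrak X}$ has as states the set $\Idl(X)$
of ideals (directed downward-closed subsets) of $X$. A map $f$ sends an
ideal $I$ that meets $\dom f$ to $\dc f(I)$. The closed sets are the sets
$\{I\mid I\subseteq D\}$ with $D\subseteq X$ downward-closed. The
completion is always a Noetherian system \cite{Gou07,FG09}, and its compact
states are the principal ideals. Since
\begin{equation}\label{eq:compl}
\cl L(\dc x_0)=\{I\mid I\subseteq\dc L(x_0)\},
\end{equation}
the cover $\dc F^*(x_0)$ is the union of the ideals in the clover of
$\dc x_0$.

A \emph{complete WSTS} \cite{FG12} is a functional WSTS whose state space
is a continuous dcpo and whose maps are partial Scott-continuous. It is a
Noetherian system in its Scott topology \cite[Lemma~3.5]{FG12}. Every
\emph{finite system}, that is, every functional WSTS with finitely many
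states, is complete. The completion of $\mathfrak X$ is a complete WSTS iff
$X$ is $\omega^2$-wqo, meaning that $X$ contains no copy of Rado's poset
\cite[Theorem~4.4]{FG12}.

On a complete WSTS or a completion, the \emph{lub-acceleration} of a word
$g$ is defined on $\dom g$ by $g^\infty(a)=\lub_n g^n(a)$ if $a<g(a)$, and
$g^\infty(a)=g(a)$ otherwise. The system is \emph{$\infty$-effective} if
its ordering, its maps and $(g,a)\mapsto g^\infty(a)$ are computable.

\subsection{Flattability}

A language is \emph{bounded} if it is contained in some
$w_1^*\cdots w_m^*$. Finite unions and concatenations of bounded languages
are bounded. A system is \emph{flat} from a state if the words defined at
that state form a bounded language.

\begin{defi}[Flattable]
A Noetherian system is \emph{flattable} from $s_0$ if $C=\cl L(s_0)$ for
some bounded language $L\subseteq F^*$.
\end{defi}

Six notions are defined in \cite{FG12}. A WSTS is \emph{weakly
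cover-flattable} from $s_0$ if there are an ordered functional system, flat
from some state $s_1$, and a monotonic morphism $\varphi$ from it to the
WSTS, such that $\varphi(s_1)\le s_0$ and the cover of $s_0$ lies below the
image of the cover of $s_1$. It is \emph{strongly cover-flattable} if the
flat system can be taken to be its product with a deterministic automaton
for the prefixes of some $w_1^*\cdots w_m^*$, with $\varphi$ the
projection. Plain cover-flattability lies in between. The three notions of
\emph{clover-flattability} for complete WSTS are the same, with continuous
morphisms and closures of covers.

\begin{lem}\label{lem:flat}
For a functional WSTS, each notion of cover-flattability is equivalent to
flattability of the completion. For a complete WSTS, each notion of
clover-flattability is equivalent to flattability.
\end{lem}
\begin{proof}
Assume the weak notion. Let $L$ be the image under $\varphi$ of the set of
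words defined at $s_1$; it is bounded. For such a word $w$ we have
$\varphi(w(s_1))=\varphi(w)(\varphi(s_1))\le\varphi(w)(s_0)$. So $\varphi$
maps the cover of $s_1$ into $\dc L(s_0)$, and in the continuous case it
maps the closure of that cover into $\cl L(s_0)$. Flattability follows,
using \eqref{eq:compl} in the first case. Conversely, if
$L\subseteq w_1^*\cdots w_m^*$ witnesses flattability, then the product
with an automaton for the prefixes of $w_1^*\cdots w_m^*$ witnesses the
strong notion.
\end{proof}

\section{Accelerating Without Chains}\label{sec:accel}

\subsection{Limit Accelerations}

In a Noetherian system, an orbit may be an infinite antichain, and then
there is no chain to accelerate. Yet the orbit still approaches a finite
cycle. For total maps this is in Gignac \cite[Lemma~7.2]{Gig14}, following
work of Favre. We give the proof for partial maps.

\begin{lem}\label{lem:orbit}
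Let $g\in F^+$, and assume that $a_n=g^n(a)$ is defined for all $n$. There
are a unique $q\ge1$ and unique pairwise incomparable states
$y_0,\dots,y_{q-1}$ such that $g(y_i)=y_{i+1\bmod q}$ and, for all large
enough $N$,
\[
\cl\{a_n\mid n\ge N,\ n\equiv i\bmod q\}=\dc y_i\qquad(0\le i<q).
\]
\end{lem}
\begin{proof}
The closed sets $T_N=\cl\{a_n\mid n\ge N\}$ decrease, so they are equal to
some $T$ for all $N\ge p$, say. Let $Y=\Max T$. By \eqref{eq:cont},
$g(T)\subseteq T$. Also $T=T_{p+1}\subseteq\dc g(Y)$, since $\dc g(Y)$ is
closed. By maximality, every element of $Y$ is in $g(Y)$. As $Y$ is finite,
$g$ is defined on all of $Y$ and permutes it.

Pick $y\in Y$ above $a_p$. Then $a_{p+n}\le g^n(y)$ for all $n$, so $Y$ is
the cycle of $y$. Let $q=|Y|$, and number this cycle so that
$a_n\le y_{n\bmod q}$ for $n\ge p$. For $N\ge p$, $T$ is the union of the
$q$ closures in the statement, and the $i$th one is contained in $\dc y_i$.
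Since $Y$ is an antichain, $y_i$ can only belong to the $i$th one. For
uniqueness, note that the $y_i$ must enumerate $\Max T$.
\end{proof}

\begin{defi}[Limit Acceleration]
In the situation of Lemma~\ref{lem:orbit}, let $g^\omega(a)=y_0$. If some
$g^n(a)$ is undefined, we say that the iteration \emph{blocks}, and
$g^\omega(a)$ is undefined.
\end{defi}

Being able to compute $g^\omega$ is no new assumption in the setting of
\cite{FG12}. In general, it is needed to handle even a single loop.

\begin{prop}\label{prop:equiv}
Assume access to the ordering and to the maps of $F$.
\begin{enumerate}[\rm(1)]
\item On complete WSTS, $g^\omega$ and $g^\infty$ can be computed from each
other, by procedures that do not depend on the system.
\item On Noetherian systems, $g^\omega$ can be computed from the map
$a\mapsto\Max\cl g^*(a)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $a<g(a)$, the orbit is a chain with closure $\dc g^\infty(a)$, so
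$g^\infty(a)=g^\omega(a)$. Otherwise $g^\infty(a)=g(a)$.

Conversely, iterate $g$ until it blocks or $a_p\le a_{p+k}$ for some $p$
and $k\ge1$. One of these happens because the ordering is well. In the
second case the iteration never blocks, and by monotonicity we may increase
$p$ to a multiple of $k$. Let $b=(g^k)^\infty(a_p)=\lub_\ell a_{p+\ell k}$.
Then $g^k(b)=b$ and $T=\dc\{g^i(b)\mid i<k\}$. So some $g^i(b)$ is in $Y$,
and hence $b\in Y$. The states $a_{\ell kq}$ with $\ell$ large are cofinal
in the chain and lie below $y_0$. So $b\le y_0$, and $b=g^\omega(a)$.

(2) Compute $T_0,T_1,\dots$ until the iteration blocks or $T_N=T_{N+1}$.
Since $T_{n+1}=\cl g(T_n)$, in the latter case the sequence is constant
from $N$ on, and the iteration never blocks. Then $q=|\Max T_N|$. An
element of $\Max T_N$ above $a_{Nq}$ is above $a_{\ell q}$ for all
$\ell\ge N$, so it is $y_0$.
\end{proof}

\subsection{The Procedure and Its Termination}

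The following is the procedure \Clover{} of \cite{FG12} with its update
changed; the original adds $g^\infty(a)$ in line (b).
\begin{center}
\begin{tabular}{l}
\textbf{Procedure} $\Clover^\omega(s_0)$:\\
1. $A\leftarrow\{s_0\}$;\\
2. \textbf{while} $F(A)\not\subseteq\dc A$ \textbf{do}\\
\quad(a) choose fairly $(g,a)\in F^+\times A$;\\
\quad(b) add to $A$ those of $g(a)$ and $g^\omega(a)$ that are defined;\\
3. \textbf{return} $\Max A$.
\end{tabular}
\end{center}
Fairness means that, in an infinite execution, every pair that becomes
available is eventually chosen. Let $\Acc$ be the least set that contains
$s_0$ and is stable under $F$ and under all the maps $g^\omega$.

\begin{lem}\label{lem:acc}
\begin{enumerate}[\rm(1)]
\item Every $a\in\Acc$ is in $\cl L(s_0)$ for some bounded language $L$. In
particular, $\Acc\subseteq C$.
\item For every finite $E\subseteq\Acc$ and every $g\in F^+$, there is a
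finite $E'\subseteq\Acc$ such that $\cl g^*(\dc E)=\dc E'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $a\in\cl L(s_0)$, then $g(a)$ and $g^\omega(a)$, when defined, are
in $\cl g^*(a)\subseteq\cl(Lg^*)(s_0)$ by \eqref{eq:cont}.

(2) By monotonicity, $\cl g^*(\dc E)=\bigcup_{a\in E}\cl g^*(a)$. By
Lemma~\ref{lem:orbit}, $\cl g^*(a)$ is the downward closure of finitely
many states of the forms $g^n(a)$ and $g^i(g^\omega(a))$.
\end{proof}

\begin{prop}\label{prop:term}
The following are equivalent: $\Sys$ is flattable from $s_0$;
$C\subseteq\dc\Acc$; every fair execution of $\Clover^\omega(s_0)$
terminates; some execution terminates. A terminating execution returns the
clover.
\end{prop}
\begin{proof}
Assume $C=\cl(w_1^*\cdots w_m^*)(s_0)$. Applying \eqref{eq:cont} and
Lemma~\ref{lem:acc}(2) $m$ times gives $C\subseteq\dc\Acc$.

Assume $C\subseteq\dc\Acc$. Since $\Acc\subseteq C$, the finite set
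$\Max C$ is contained in $\Acc$. An infinite fair execution would
eventually put every element of $\Acc$ into $A$. It would therefore reach
$\dc A=C$ and leave the loop.

If an execution terminates, then $\dc A$ is closed, contains $s_0$ and is
stable under $F$. So $C\subseteq\dc A$, and $\Max A=\Max C$ because
$A\subseteq\Acc\subseteq C$. The union of the languages given by
Lemma~\ref{lem:acc}(1) for the elements of $A$ witnesses flattability.
\end{proof}

\section{No Procedure Terminates More Often}\label{sec:opt}

\subsection{Presentations and Analyzers}

\begin{defi}[Presentation]
A \emph{basic presentation} of $(\Sys,s_0)$ consists of a surjection
$i\mapsto[i]$ from $\nat$ to $S$ with $[0]=s_0$, and an oracle that answers
the following queries about \emph{codes} $i,j\in\nat$:
\begin{enumerate}[(Q1)]
\item whether $[i]\le[j]$;
\item a code for $f([i])$, or the answer ``undefined'', where $f\in F$;
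\item a code for $g^\omega([i])$, or the answer ``undefined'', where
$g\in F^+$.
\end{enumerate}
A \emph{full presentation} also has a set of \emph{marked} codes, whose
image is the set of compact states, and its oracle also answers:
\begin{enumerate}[(Q1)]
\setcounter{enumi}{3}
\item whether $i$ is marked;
\item whether two given Boolean combinations of \emph{basic sets} are
equal. The basic sets are $\dc[i]$, $\upc[j]$, $\dom f$, $f^{-1}(\dc[i])$
and $f^{-1}(\upc[j])$, where $f\in F$ and $j$ is marked.
\end{enumerate}
\end{defi}

On the completion of a WSTS, the marked codes represent the states of the
WSTS itself. By exhaustive search with (Q5), one can then intersect and
complement upward- and downward-closed sets, and compute bases of sets of
predecessors. So a full presentation supports the operations of
\cite{GHKNS20} and the backward coverability algorithm. Everything below
holds for either kind of presentation; fix one.

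A \emph{black-box analyzer} is an oracle Turing machine that is given the
alphabet $F$ and the oracle of a presentation. A \emph{white-box analyzer}
is a Turing machine that is given $F$ and a program computing such an
oracle. An analyzer may diverge; if it halts, it outputs a finite set of
codes. It is \emph{correct} on a class of systems if, whenever it halts on
a presentation of a member of the class, its output names exactly the
clover. For instance, $\Clover^\omega$ is correct on all Noetherian
systems.

\subsection{Finite Models}

We shall show that finitely many answers can always be reproduced by a
finite system whose cover reaches nothing beyond what accelerations reach.
The first ingredient rounds states up to a finite set, in the spirit of
the over-approximations of Expand, Enlarge and Check \cite{GRV06}.

\begin{lem}\label{lem:retract}
Every finite $P\subseteq S$ is contained in a finite $S_0\subseteq S$ such
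that, for every $z\in S$, the set $S_0\cap\upc z$ has a least element
$\rho(z)$.
\end{lem}
\begin{proof}
We prove this with $S$ replaced by an arbitrary closed set $Z$, by
well-founded induction on $Z$. The empty case is clear. Otherwise let
$\Max Z=\{m_1,\dots,m_k\}$ and
\[
Z'=\dc(P\setminus\Max Z)\cup\bigcup_{i\ne j}(\dc m_i\cap\dc m_j),\qquad
P'=(P\setminus\Max Z)\cup\bigcup_i\Max(Z'\cap\dc m_i).
\]
The set $Z'$ is closed and contains no $m_i$. The induction hypothesis
gives $S_0'\subseteq Z'$ and $\rho'$ for $P'$. Let $S_0=S_0'\cup\Max Z$. A
point of $Z\setminus Z'$ is below exactly one element of $S_0$. If
$z\in Z'$ and $z\le m_i$, then $z$ is below an element of
$\Max(Z'\cap\dc m_i)\subseteq S_0'$, so $\rho'(z)\le m_i$. Hence $\rho'(z)$
is still least in $S_0\cap\upc z$.
\end{proof}

Rounding alone can only enlarge the cover. We therefore add a second
component, which records the states that have been reached by
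accelerations.

\begin{prop}[Finite Model]\label{prop:finite}
Fix a presentation of $(\Sys,s_0)$, a finite set $\mathcal Q$ of queries,
and a finite set $O$ of codes. There is a presentation of a finite system
$\Sys'$ that gives the same answers to $\mathcal Q$ and has the following
property. If $O$ names the clover in $\Sys'$, then $O$ names the clover in
$\Sys$, and $\Sys$ is flattable from $s_0$.
\end{prop}
\begin{proof}
Call a code \emph{used} if it is $0$, or occurs in $O$, in $\mathcal Q$, or
in an answer to $\mathcal Q$. Let $K$ be the set of states named by used
marked codes; $K$ is empty for a basic presentation.

\smallskip\noindent\emph{Step 1: rounding.}
Let $P$ be a finite set containing:
\begin{itemize}
\item the states named by used codes, and their images under the letters of
$F$;
\item $\Max C$, and $\Max(S\setminus\upc x)$ for every $x\in K$;
\item for each query (Q5) with a negative answer, a point that belongs to
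exactly one of the two sets;
\item for each query $g^\omega(a)$ whose iteration blocks, all the states
visited, letter by letter, until it blocks;
\item for each query $g^\omega(a)$ with value $y$, all the states visited,
letter by letter, by $g^p$ from $a$ and by $g^q$ from $y$. Here $q$ is as
in Lemma~\ref{lem:orbit}, and $p$ is a multiple of $q$ with $g^p(a)\le y$.
\end{itemize}
Take $S_0$ and $\rho$ from Lemma~\ref{lem:retract}. The map $\rho$ is
monotonic, and for $z\in S$, $c\in S_0$ and $x\in K$,
\begin{equation}\label{eq:rho}
z\le c\iff\rho(z)\le c,\qquad x\le z\iff x\le\rho(z),\qquad
\rho(C)\subseteq C.
\end{equation}
The first statement holds by the definition of $\rho$. The other two follow
from it, since the maximal elements of the closed sets $S\setminus\upc x$
and $C$ are in $S_0$.

\smallskip\noindent\emph{Step 2: jumps.}
Consider a query $g^\omega(a)$ with value $y$. For the multiples $N\ge p$
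of $q$, the states $g^N(a)$ have closure $\dc y$. So they do not all lie in
the closed set $\dc\{c\in S_0\mid c<y\}$. Fix such an $N$ with
$\rho(g^N(a))=y$, and call the pair $(g^N(a),y)$ a \emph{jump}. Let $M$ be
the finite set consisting of $S_0$ and, for each of these queries, the
states visited letter by letter by $g^N$ from $a$.

Call $D\subseteq M$ \emph{saturated} if it is downward-closed in $M$, and
$u\in D$ implies $y\in D$ for every jump $(u,y)$. For $Z\subseteq S$, let
$\langle Z\rangle$ be the least saturated set containing $M\cap\dc Z$. Two
kinds of sets are saturated:
\begin{itemize}
\item $M\cap\dc b$ for $b\in S_0$, because $u\le b$ implies
$y=\rho(u)\le b$;
\item $M\cap\dc\Acc$, because $y\in\cl g^*(u)$, and by
Lemma~\ref{lem:acc}(2).
\end{itemize}

\smallskip\noindent\emph{Step 3: the finite system.}
The states of $\Sys'$ are the pairs $(b,D)$ with $b\in S_0$, $D$ saturated
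and $K\cap\dc b\subseteq D\subseteq\dc b$. They are ordered componentwise.
A letter $f$ is defined at $(b,D)$ iff $b\in\dom f$, and then
\[
f(b,D)=\bigl(c,\ \langle f(D)\cup(K\cap\dc c)\rangle\bigr),
\qquad\text{where }c=\rho(f(b)).
\]
This is a state, because $f(D)\subseteq\dc c$ and $M\cap\dc c$ is
saturated. The map is monotonic and its domain is upward-closed.

For $b\in S_0$, let $\hat b=(b,M\cap\dc b)$. The initial state is
$\hat s_0$. A used code $i$ keeps its mark and now names $\widehat{[i]}$.
The other codes are marked; finitely many of them enumerate the states of
$\Sys'$, and the rest name $\hat s_0$. We check that the old answers to
$\mathcal Q$ remain valid. The other queries can be answered with least
codes, so that the presentation is given by a finite table.

\smallskip\noindent\emph{Step 4: the answers.}
For $c\in S_0$ and $x\in K$,
\begin{equation}\label{eq:hat}
(b,D)\le\hat c\iff b\le c,\qquad \hat x\le(b,D)\iff x\le b.
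\end{equation}
For the second equivalence, note that $x\le b$ forces $x\in D$. The first
one settles (Q1). If $b$ and $f(b)$ are in $S_0$, then
$f(\hat b)=\widehat{f(b)}$, because $b$ belongs to the second component of
$\hat b$. If $f(b)$ is undefined, then so is $f(\hat b)$. This settles
(Q2), and (Q3) when the iteration blocks. Query (Q4) is clear.

Let $g^\omega(a)=y$. In $\Sys'$ we have
$g^p(\hat a)=\widehat{g^p(a)}\le\hat y$ and $g^q(\hat y)=\hat y$. Follow
$g^N$ letter by letter, from $a$ in $\Sys$ and from $\hat a$ in $\Sys'$. By
induction, the current state of $\Sys$ belongs to the second component of
the current state of $\Sys'$. Hence it is below the first component, and
the run in $\Sys'$ does not block. At the end, the second component
contains $g^N(a)$, and so it contains $y$ by saturation. Thus
$g^N(\hat a)\ge\hat y$. Also $g^N(\hat a)\le\hat y$, since $N-p$ is a
multiple of $q$. From step $N$ on, the orbit of $\hat a$ is therefore the
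cycle $\hat y_0,\dots,\hat y_{q-1}$. This cycle is an antichain and $q$
divides $N$, so $g^\omega(\hat a)=\hat y$.

For (Q5), let $Z$ be a basic set that occurs in $\mathcal Q$, and let $Z'$
be the set denoted by the same expression in $\Sys'$. By \eqref{eq:rho} and
\eqref{eq:hat}, $(b,D)\in Z'$ iff $b\in Z$. This extends to Boolean
combinations. So equalities are preserved, and inequalities are preserved
by the witnesses placed in $P$.

\smallskip\noindent\emph{Step 5: the clover.}
Every state $(b,D)$ reachable from $\hat s_0$ satisfies $b\in C$ and
$D\subseteq\dc\Acc$. This is true initially, and we check that transitions
preserve it. The set $C$ is stable under $F$ and $\rho$. The set $\dc\Acc$
is stable under $F$, and its trace on $M$ is saturated. Finally,
$K\cap C\subseteq\dc\Acc$: for $x\in K\cap C$, the open set $\upc x$ meets
$C$, so it meets $F^*(s_0)$.

Let $E$ be the set of states of $\Sys$ named by $O$, and assume that
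$\{\hat o\mid o\in E\}$ is the clover in $\Sys'$. Each $\hat o$ is then
reachable, because $\Sys'$ is finite. So $E\subseteq\dc\Acc$. Moreover,
$\hat s_0$ and all the states $f(\hat o)=\widehat{f(o)}$ are below that
clover. So the closed set $\dc E$ contains $s_0$ and is stable under $F$.
It follows that
\[
C\subseteq\dc E\subseteq\dc\Acc\subseteq C.
\]
Since $E$ is an antichain, it is the clover in $\Sys$. By
Proposition~\ref{prop:term}, $\Sys$ is flattable from $s_0$.
\end{proof}

\subsection{The Characterization}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\Sys$ be a Noetherian system, for instance the completion of an
arbitrary functional WSTS. Fix a basic or full presentation of
$(\Sys,s_0)$. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\Sys$ is flattable from $s_0$;
\item $\Clover^\omega(s_0)$ terminates;
\item some black-box analyzer that is correct on finite systems halts on
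the presentation.
\end{enumerate}
If the oracle of the presentation is computable, they are also equivalent
to:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{3}
\item some white-box analyzer that is correct on finite systems halts on
every program that computes this oracle.
\end{enumerate}
If $\Sys=\widehat{\mathfrak X}$ and $s_0=\dc x_0$, they hold iff
$(\mathfrak X,x_0)$ is (weakly, strongly) cover-flattable, and the cover of
$x_0$ is then the union of the ideals returned in {\rm(2)}.
\end{thm}
\begin{proof}
Proposition~\ref{prop:term} shows that (1) and (2) are equivalent. It also
shows that they imply (3) and (4), with $\Clover^\omega$ as the analyzer.
The last claim is Lemma~\ref{lem:flat} together with \eqref{eq:compl}.

Assume (3). The halting computation asks a finite set $\mathcal Q$ of
queries and outputs some $O$. It runs identically on the presentation given
by Proposition~\ref{prop:finite}. By correctness, $O$ names the clover in
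$\Sys'$, so (1) holds.

Assume that (1) fails, and let $\Pi$ be a white-box analyzer that is
correct on finite systems. We use the recursion theorem, in the manner of
Kreisel, Lacombe and Shoenfield \cite{KLS59}. Number the queries. There is
a program $e$ that treats query number $t$ as follows. It simulates $\Pi$
on $e$ for $t$ steps. If $\Pi$ has not halted, it answers as the given
oracle does. Otherwise $\Pi$ has halted after $t_0\le t$ steps, with some
output $O$. Then $e$ searches for the first finite table presenting a
finite system that agrees with the given oracle on the queries numbered
below $t_0$, and in which $O$ does not name the clover. It answers
according to that table.

The conditions on the table are decidable, and the search succeeds by
Proposition~\ref{prop:finite}. If $\Pi$ halted on $e$, then $e$ would
compute a presentation of a finite system on which $\Pi$ is wrong. So $\Pi$
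diverges on $e$. But then $e$ computes the given oracle, and (4) fails.
\end{proof}

In (4), ``every program'' cannot be replaced by ``some program'', since an
analyzer may have the answer for one program built in.

\begin{cor}[Optimality of \Clover]\label{cor:opt}
For complete WSTS, Theorem~\ref{thm:main} also holds when {\rm(Q3)} returns
$g^\infty$ in place of $g^\omega$. On an $\infty$-effective complete WSTS,
its conditions are equivalent to clover-flattability, and to the
termination of the original procedure \Clover.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:equiv}(1), $\Clover^\omega$ can be run with
$g^\infty$. Conversely, a value of $g^\infty$ follows from finitely many
answers to (Q1)--(Q3), in a way that is valid in every complete WSTS,
including the finite ones. So Proposition~\ref{prop:finite} preserves these
values too, and the proof of the theorem is unchanged. The second claim is
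Lemma~\ref{lem:flat} and \cite[Theorem~5.21]{FG12}.
\end{proof}

\section{Lub-Accelerations Do Not Suffice}\label{sec:rado}

One might hope that \cite[Theorem~5.26]{FG12} holds verbatim for all WSTS.
It does not, and no other use of lub-accelerations repairs it.

Rado's poset \cite{Rad54} is $R=\{(m,n)\in\nat^2\mid m<n\}$, where
$(m,n)\le(m',n')$ iff $m=m'$ and $n\le n'$, or $n<m'$. It is a well partial
order. Its non-principal ideals are $R$ and the pairwise incomparable sets
$\omega_i=\dc\{(i,n)\mid n>i\}$ \cite[Lemma~4.1]{FG12}.

\begin{prop}\label{prop:rado}
There is a flat functional WSTS on the disjoint sum $\nat+R$ whose
completion is $\infty$-effective, and on which \Clover{} does not
terminate. Moreover, no algorithm computes the clover of every flat WSTS on
$\nat+R$ from programs for the transitions and lub-accelerations of its
completion.
\end{prop}
\begin{proof}
Let $T\in\{1,2,\dots,\infty\}$. On $\nat$, let $f(n)=n+1$ and
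$h(n)=(0,n+1)$. On the upward-closed set $R\setminus\{(0,1),(0,2)\}$, let
\[
g(m,n)=\begin{cases}(m+1,n-1)&\text{if $m<T$ and $n\ge m+3$,}\\
(m-1,m)&\text{otherwise.}\end{cases}
\]
The map $g$ is monotonic in $n$ for fixed $m$, because $(m-1,m)$ is below
every $(m+1,n')$. If $n<m'$, the second coordinate of $g(m,n)$ is at most
$n-1$, and the first coordinate of $g(m',n')$ is at least $m'-1$. So $g$ is
monotonic. From the initial state $0$, all runs are in $f^*h^*g^*$, and the
cover is $\nat\cup\bigcup_i\omega_i$, with $i$ ranging over the natural
numbers $i\le T$. Hence $R$ is in the clover iff $T=\infty$.

In the completion, $g(R)=R$, $g(\omega_i)=\omega_{i+1}$ for $i<T$, and
$g(\omega_i)=\dc(i-1,i)$ for $i\ge T$. On elements of $R$, $g$ strictly
decreases the second coordinate. So no ideal $I$ satisfies
$I\subsetneq g^k(I)$. The only lub-accelerations that differ from a plain
application of the word are $(f^k)^\infty(\dc n)=\nat$. In particular,
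\Clover{} never produces the ideal $R$, so it cannot terminate when
$T=\infty$.

Now let $T$ be the running time of a Turing machine. The test $m<T$ is
decidable, so programs for the transitions and lub-accelerations can be
computed from the machine. Computing the clover would decide whether the
machine halts.
\end{proof}

For $T=\infty$ we have $g^\omega(\omega_0)=R$, so $\Clover^\omega$ succeeds
where \Clover{} fails. Also, a class of well partial orders that is closed
under subposets and finite sums contains $\nat+R$ as soon as one of its
members is not $\omega^2$-wqo. Among such classes, the $\omega^2$-wqos are
thus the largest for which \cite[Theorem~5.26]{FG12} holds.

\section{Application: Counter Systems}\label{sec:counter}

The finite model of Section~\ref{sec:opt} changes the state space. It is
natural to ask whether \Clover{} stays optimal among analyzers that know
the state space. We show that it does not, and that nothing replaces it.

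In this section the state space is $\nat_\omega^8$, where
$\nat_\omega=\nat\cup\{\omega\}$, with a fixed standard coding. Analyzers
are black-box, receive $s_0$ as input, and query the values of $f(a)$ and
$g^\infty(a)$. \emph{Correct} means correct on all complete WSTS with state
space $\nat_\omega^8$.

\begin{defi}[Determined]
A pair $(\Sys,s_0)$ is \emph{determined} if there is a finite set of
queries such that all complete WSTS on $\nat_\omega^8$ that have the same
alphabet as $\Sys$, and give the same answers to these queries, have the
same clover from $s_0$.
\end{defi}

A pair is determined iff some correct analyzer halts on it. In particular,
flattable pairs are determined.

\begin{thm}\label{thm:counter}
For every correct analyzer $\Pi$, there is a determined pair on which $\Pi$
diverges. Its system is the completion of a WSTS on $\nat^8$ with total
Presburger-definable maps. Consequently, some correct analyzer halts on
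strictly more inputs than $\Pi$, and some determined pairs are not
flattable.
\end{thm}

The idea is that an equation $g^\infty(1)=\omega$ on one counter implies
$g(n)>n$ for all finite $n\ge1$. Such inequalities can be nested into
arbitrarily long non-periodic words. As in the undecidability proofs for
reset nets and lossy machines \cite{DFS98,May03}, we simulate a machine in
phases, and make incorrect phases unprofitable.

\subsection{The Construction}

A \emph{$\mathbb Z$-machine} is a finite graph with an initial vertex,
whose edges are labeled by $\op{inc}_i$, $\op{dec}_i$, $\op{zero}_i$
($i=1,2$) or $\op{skip}$. It acts on two counters with values in
$\mathbb Z$, initially $0$. A path from the initial vertex is \emph{valid}
if counter $i$ is $0$ at each $\op{zero}_i$, and both counters end at $0$.

\begin{lem}\label{lem:machine}
From a program $e$ one can compute a $\mathbb Z$-machine whose valid paths
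have bounded length if $e$ halts, and have every length $k\ge0$ if $e$
diverges.
\end{lem}
\begin{proof}
By Conway's theorem \cite{Con87}, we may assume that $e$ iterates, from a
given $n_0$, a map $pt+r\mapsto a_rt+b_r$ ($0\le r<p$, $a_r,b_r\in\nat$),
and halts when it meets one of a given set of residues $r$.

The machine loads $n_0$ into counter~1 and repeats the following round. It
guesses a non-halting residue $r$, subtracts $r$ from counter~1 and adds
$b_r$ to counter~2. Any number of times, it subtracts $p$ from counter~1
and adds $a_r$ to counter~2. It does $\op{zero}_1$. Any number of times, it
does $\op{dec}_2\,\op{inc}_1$. It does $\op{zero}_2$. At any point it may
instead switch to an exit mode, in which it can only decrement, and then
skip at most once.

Between two zero tests of a counter, all its increments precede all its
decrements. The same holds before its first test and after its last one.
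So a valid path never makes a counter negative, and its completed rounds
simulate $e$ correctly. Every loop inside a round or in the exit mode
decrements a counter. Hence the lengths of valid paths are bounded if $e$
halts.

If $e$ diverges, follow the infinite correct simulation for $t$ steps and
then empty the counters. The total length is $0$ for $t=0$, is unbounded,
and grows by $0$, $1$ or $2$ when $t$ grows by $1$. With the optional skip,
every length occurs.
\end{proof}

We turn this machine into a system $\mathfrak U_e$ with two control
counters and six data counters $x,y,u_1,v_1,u_2,v_2$. For finite $n\ge1$,
let $\mu_r(n)=rn+1$ and $\delta_r(n)=\lceil n/r\rceil$; both maps fix $0$
and $\omega$. Then $\mu_r(\delta_r(n))>n$ and $\delta_r(\mu_r(n))>n$ for
finite $n\ge1$. Let $\kappa(n)=2$ if $n\ge2$, and $\kappa(n)=0$ otherwise.
The operations on data are:
\[
\begin{array}{ll@{\qquad}ll}
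\op{inc}_i:&(u_i,v_i)\mapsto(\mu_2u_i,\delta_2v_i)&
\op{tick}:&(x,y)\mapsto(\delta_{16}x,\mu_{16}y)\\
\op{dec}_i:&(u_i,v_i)\mapsto(\delta_2u_i,\mu_2v_i)&
\op{cap}:&(x,y)\mapsto(\kappa x,\mu_{16}y)\\
\op{split}_i:&(u_i,v_i)\mapsto(u_i,u_i)&
\op{back}:&(x,y)\mapsto(\mu_{16}x,\delta_{16}y)\\
\op{merge}_i:&(u_i,v_i)\mapsto(\mu_1\min(u_i,v_i),0).
\end{array}
\]
Each of them applies $\mu_1$ to the four data counters it does not mention,
and is called \emph{idle} on those. The operation $\op{start}$ sets the
data to $(x,2,x,0,x,0)$. The operation $\op{end}$ sets $x$ to
$\mu_1\min(x,u_1,u_2)$ if $y\ge2$ and to $0$ otherwise, and sets the other
data counters to $0$.

In the $\mathbb Z$-machine, replace $\op{zero}_i$ by
$\op{merge}_i\,\op{split}_i$ and $\op{skip}$ by the empty word, and follow
each original step by $\op{tick}$. A path $\pi$ with $k$ steps becomes a
word $\bar\pi$ with $k$ ticks. Add a vertex $\mathit{home}$, and further
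vertices and edges, so that the first returns to $\mathit{home}$ are the
\emph{phases}
\[
\op{start}\;W\;\op{end},\qquad
W=\op{split}_1\,\op{split}_2\;\bar\pi\;\op{cap}\;
\op{merge}_1\,\op{merge}_2\;\op{back}^j,
\]
where $\pi$ is any path from the initial vertex and $j\ge0$. There is a
single $\op{back}$ edge, which is a loop.

Number the vertices $1,\dots,m-1$. Encode vertex $i$ in the control
counters as $(i,m-i)$, and let $\bot=(0,0)$. Each edge is a letter of
$\mathfrak U_e$. It sets the control to the code of its target if the
control is above the code of its source, and to $\bot$ otherwise. \emph{In
both cases} it applies its operation to the data. One more letter,
$\op{pump}$, sets the control to $\bot$ and adds $1$ to each data counter.
All these maps are total, continuous and Presburger-definable, and they
send finite states to finite states.

Write $\mathbf e_c$ for the unit vector of a data counter $c$, and identify
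a data vector $z$ with the state $(\bot,z)$. Let
$s_0=(\mathit{home},2\mathbf e_x)$ and
$s_\omega=(\mathit{home},\omega\mathbf e_x)$.

\subsection{Halting and Diverging Programs}

\begin{lem}\label{lem:halt}
If $e$ halts, then $s_\omega$ is not below the clover of $s_0$ in
$\mathfrak U_e$.
\end{lem}
\begin{proof}
The codes of the vertices form an antichain, and the control never leaves
$\bot$. So it suffices to bound $x$ at $\mathit{home}$. Consider a phase,
with $k$ ticks and $j$ occurrences of $\op{back}$, that takes $x$ from $H$
to $H'>0$. Then $x\ge2$ just before $\op{cap}$, and $y\ge2$ just before
$\op{end}$.

Each tick follows at most four consecutive letters that are idle on $x$,
and $\lceil(x+4)/16\rceil-1\le(x-1)/8$ for $x\ge1$. Hence $8^k\le H$. At
most $3k+5$ letters of $W$ precede the block $\op{back}^j$, and each
multiplies $y$ by at most $17$. Each $\op{back}$ divides $y-1$ by at least
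$16$. So $j=O(k+1)$. Since $x=2$ after $\op{cap}$, we get
$H'\le2^{O(k+1)}$. If $\pi$ is valid, then $k$ is bounded by
Lemma~\ref{lem:machine}, and therefore so is $H'$.

Assume that $\pi$ is invalid. First run $W$ on $u_i,v_i$ over the reals,
omitting all roundings and all terms $+1$. After a $\op{split}_i$ that
yields $(h,h)$, the pair equals $(h2^d,h2^{-d})$, where $d$ is the net
number of increments since that split. The next $\op{merge}_i$ replaces $h$
by $h2^{-|d|}$. Some merge sees $d\ne0$, so the final value of some $u_i$
is at most $H/2$.

The true values of $u_i,v_i$ exceed these idealized ones by an error that
each letter increases by at most $1$, after doubling it for at most $k$ of
the letters. As $W$ has $O(k+1)$ letters and $8^k\le H$,
\[
H'\le H/2+O\bigl(2^k(k+1)\bigr)\le H/2+O\bigl(H^{1/3}(1+\log H)\bigr).
\]
So in all cases $H'\le\max(H,B)$, for a constant $B$ that depends only on
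$e$.
\end{proof}

\begin{lem}\label{lem:diverge}
If $e$ diverges, then $(\mathfrak U_e,s_0)$ is determined, and $s_\omega$
is below its clover.
\end{lem}
\begin{proof}
Let $\Phi$ be the finite set of queries $t(a)$ and $g^\infty(a)$, where $t$
is a letter, $g$ has length $1$ or $2$, and all coordinates of $a$ are in
$\{0,\dots,m,\omega\}$. Let $\mathfrak U'$ be any complete WSTS on
$\nat_\omega^8$ that answers $\Phi$ as $\mathfrak U_e$ does. Its maps are
total, since they are defined at the least state. In Steps 1--4 we show
that $s_\omega$ is below the clover of $s_0$ in $\mathfrak U'$, and words
act as in $\mathfrak U'$.

\smallskip\noindent\emph{Step 1: short words.}
Suppose that $g^\infty(\mathbf e_c)=\omega\mathbf e_c$. The iterates of $g$
from $\mathbf e_c$ then form a chain with least upper bound
$\omega\mathbf e_c$. Given a finite $n\ge1$, consider the last iterate
below $n\mathbf e_c$. By monotonicity,
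\begin{equation}\label{eq:gain}
g(n\mathbf e_c)\ge(n+1)\mathbf e_c.
\end{equation}
By $\Phi$, this applies to every letter that is idle on $c$. It also
applies to the following words, whichever edges carry their labels:
\begin{itemize}
\item $\op{inc}_i\,\op{dec}_i$ and $\op{dec}_i\,\op{inc}_i$, for
$c\in\{u_i,v_i\}$;
\item $\op{split}_i\,\op{merge}_i$, for $c=u_i$;
\item $\op{tick}\,\op{back}$ and $\op{cap}\,\op{back}$, for $c=y$;
\item $\op{back}$, $\op{tick}\,\op{back}$ and $\op{start}\,\op{end}$, for
$c=x$.
\end{itemize}

\smallskip\noindent\emph{Step 2: nesting.}
Call a word $w$ \emph{$c$-safe} if $w(n\mathbf e_c)\ge n\mathbf e_c$ for
all $n\in\nat_\omega$. Inequality \eqref{eq:gain} implies $c$-safety, and
products of $c$-safe words are $c$-safe. If $w$ is $c$-safe for every $c$
in a set $J$ of data counters, then by monotonicity $w(z)\ge z$ for every
$z$ supported in $J$. Now let $s,t$ be letters such that $st$ is $c$-safe
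and $s(\omega\mathbf e_c)$ is supported in $J$. Every $s(n\mathbf e_c)$ is
then supported in $J$, so $swt$ is $c$-safe. The values
$s(\omega\mathbf e_c)$ are fixed by $\Phi$.

Let $\pi$ be a valid path of length $k$, and let $W_k$ be the corresponding
word $W$ with $j=k+1$. Between a $\op{split}_i$ and the next
$\op{merge}_i$, there are as many $\op{inc}_i$ as $\op{dec}_i$, and all
other letters are idle on $u_i$ and $v_i$. Such a factor is built from idle
letters by products and by nesting inside
$\op{inc}_i\cdots\op{dec}_i$ or $\op{dec}_i\cdots\op{inc}_i$. So it is both
$u_i$-safe and $v_i$-safe. Nesting it inside
$\op{split}_i\cdots\op{merge}_i$ gives a $u_i$-safe word. Hence $W_k$ is
$u_1$-safe and $u_2$-safe. It is also $y$-safe, since its $k$ ticks and its
$\op{cap}$ are matched by the $k+1$ occurrences of $\op{back}$.

\smallskip\noindent\emph{Step 3: choosing $k$.}
By $\Phi$, the ticks and $\op{back}$ map $\omega\mathbf e_x$ to itself, so
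they preserve the $x$-axis. Let $\beta$ be the action of $\op{back}$ on
that axis, and let $\alpha$ be the pointwise minimum of the actions of the
tick letters. Both maps are monotonic. By Step~1, $\beta(n)>n$ for finite
$n\ge1$, and $\beta(\alpha(n))\ge n$ for all $n$. By induction,
$\beta^\ell(\alpha^\ell(n))\ge n$ for all $\ell$.

For every finite $\xi\ge2$, there is a $k$ such that $\alpha^k(\xi)\ge2$
and $\beta^{k+1}(2)\ge\xi$. If $\alpha^\ell(\xi)\ge2$ for all $\ell$, take
$k=\xi$. Otherwise take $k$ with $\alpha^k(\xi)\ge2>\alpha^{k+1}(\xi)$. A
valid path of length $k$ exists by Lemma~\ref{lem:machine}. Since idle
letters are safe and $\op{cap}(2\mathbf e_x)=2\mathbf e_x$, we obtain
$W_k(\xi\mathbf e_x)\ge\xi\mathbf e_x$.

\smallskip\noindent\emph{Step 4: a profitable phase.}
Let $n\ge2$ be finite, and let $z=\op{start}(n\mathbf e_x)$. By $\Phi$ and
monotonicity, $z\ge2\mathbf e_x$, and $z$ is supported in
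$\{x,y,u_1,u_2\}$. By Step~1, $\op{end}(z)\ge(n+1)\mathbf e_x$. By
continuity, there is a finite $z'$ with $2\mathbf e_x\le z'\le z$ and
$\op{end}(z')\ge(n+1)\mathbf e_x$. Choose $k$ by Step~3, with $\xi$ the
$x$-coordinate of $z'$. Then $W_k(z')\ge z'$. So the phase
$\op{start}\,W_k\,\op{end}$ maps $n\mathbf e_x$ above $(n+1)\mathbf e_x$.

By $\Phi$, this phase also maps $(\mathit{home},0)$ above itself. Hence it
maps $(\mathit{home},n\mathbf e_x)$ above
$(\mathit{home},(n+1)\mathbf e_x)$. So $s_\omega$ is below the clover of
$s_0$. As $s_0\le s_\omega$, these two states have the same clover in
$\mathfrak U'$.

\smallskip\noindent\emph{Step 5: the rest of the clover.}
It remains to see that $\mathfrak U_e$ is flattable from $s_\omega$. The
pair $(\mathfrak U_e,s_\omega)$ is then determined by a finite set of
queries, and that set together with $\Phi$ determines
$(\mathfrak U_e,s_0)$.

The words $\op{pump}^*$ cover all finite data vectors with control $\bot$,
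so their closure contains all states with control $\bot$. In a phase from
$s_\omega$, between $\op{start}$ and $\op{cap}$, we have $x=u_i=\omega$,
and $v_i\in\{0,\omega\}$ depends only on the current vertex. Every letter
there strictly increases $y$. So at each such vertex, either only finitely
many paths arrive, or iterating a single cycle on one path makes $y$
unbounded. A bounded language therefore suffices up to $\op{cap}$. By
\eqref{eq:cont}, extending it with the prefixes of
$\op{cap}\,\op{merge}_1\,\op{merge}_2\,\op{back}^*$ suffices up to
$\op{end}$. Finally, $\op{end}$ leads below $s_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The systems $\mathfrak U_e$ are $\infty$-effective, uniformly in $e$.
Indeed, when $a<g(a)$, the state $g^\infty(a)$ is the least $z\ge a$ with
$g(z)\le z$. This is a Presburger-definable condition, once $\omega$ is
encoded by a flag.

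Suppose that $\Pi$ halts on $(\mathfrak U_e,s_0)$ for every diverging $e$.
By Lemmas~\ref{lem:halt} and~\ref{lem:diverge}, $e$ diverges iff $\Pi$
halts on $(\mathfrak U_e,s_0)$ with an output that has an element above
$s_\omega$. Divergence would then be recursively enumerable, which it is
not. So $\Pi$ diverges on some determined pair $(\mathfrak U_e,s_0)$.

A better analyzer first checks whether the alphabet, the initial state and
the finitely many determining answers are those of this pair. If so, it
outputs the corresponding clover, and otherwise it runs $\Pi$. For the last
claim, take $\Pi=\Clover^\omega$, implemented with $g^\infty$ by
Proposition~\ref{prop:equiv}.
\end{proof}

\section{Conclusion and Perspectives}

Flattability was introduced to describe the behavior of one forward
procedure on $\omega^2$-WSTS. It turns out to describe what any generic
procedure can compute from transitions and loop accelerations, on every
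functional WSTS. Adding backward steps, coverability tests or Boolean
operations on ideals may change the running time, but does not enlarge the
class of systems whose cover is found.

To go further, an algorithm must use other information, such as a syntactic
description of the transitions or the structure of the state space.
Theorem~\ref{thm:counter} shows that the latter does help on counter
systems, although no procedure exploits it fully. We have not tried to
minimize the number of counters in that theorem. We also leave open whether
Theorem~\ref{thm:main} survives, for analyzers correct on all WSTS, when
they can test that an ideal is \emph{not} principal. Our finite models
cannot imitate such a test.

\end{document}
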